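\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}

\title[Zeros in character tables: a short proof]{A short proof of the Peluse--Soundararajan theorem on zeros in character tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peluse and Soundararajan proved that each of three vanishing criteria accounts for a proportion asymptotic to $2/\log N$ of the character table of $S_N$. We give a short proof that uses only the statement of the Hardy--Ramanujan formula and the decomposition of a partition into its core and quotient. The proof also yields the second term of the asymptotic.
\end{abstract}

\maketitle

\section{Introduction}

\noindent In \cite{MS}, Miller and Scheinerman sampled entries from the character table of the symmetric group $S_N$ for large $N$. Most of the zeros they found are explained by a simple consequence of the Murnaghan--Nakayama rule. Peluse and Soundararajan \cite{PS} counted the zeros explained in this way, as well as those explained by a more general criterion of Stanley. Our purpose is to give a simpler proof of their theorem. The conjecture of \cite{MS} that the proportion of \emph{all} zeros is asymptotic to $2/\log N$ is not addressed here.

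We first recall the criteria. The entries $\chi^\lambda_\mu$ of the table are indexed by the $p(N)^2$ pairs $(\lambda,\mu)$ of partitions of $N$. For a positive integer $t$, write $\cH_t(\lambda)$ for the number of boxes of $\lambda$ whose hook length is divisible by $t$, and put
$$
\cP_t(\mu)=\sum_{t\mid \mu_j}\frac{\mu_j}{t},
$$
where $\mu_1\ge\mu_2\ge\cdots$ are the parts of $\mu$. A partition with $\cH_t(\lambda)=0$ is called a \textit{$t$-core}. The pair $(\lambda,\mu)$ has \textit{type I} if $\lambda$ is a $\mu_1$-core, \textit{type II} if $\lambda$ is a $\mu_j$-core for some $j$, and \textit{type III} if $\cP_t(\mu)>\cH_t(\lambda)$ for some $t$. Each of these conditions implies the next, and by \cite[Lemma 7.4]{St} the last one forces $\chi^\lambda_\mu=0$. Let $Z_I(N)\le Z_{II}(N)\le Z_{III}(N)$ count the pairs of each type.

\begin{theorem}\label{thm}
For $N\ge 3$, each of $Z_I(N)$, $Z_{II}(N)$ and $Z_{III}(N)$ equals
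$$
p(N)^2\Big(\frac{2}{\log N}-\frac{4\log\log N}{(\log N)^2}+O\Big(\frac{1}{(\log N)^2}\Big)\Big).
$$
In addition, $Z_{III}(N)-Z_{II}(N)\ll N^{-\frac12}p(N)^2$.
\end{theorem}

This contains Theorem 1 of \cite{PS}, where the proportion is given as $2/\log N$ with an error $O((\log\log N)^2/(\log N)^2)$. A full expansion for $Z_I(N)$ is also stated there, without proof. The leading order lower bound for $Z_I(N)$ was proved by Barman and Mahatab \cite{BM}, using Tyler's saddle-point asymptotics for $t$-cores.

The proof in \cite{PS} divides the values of $t$ at three thresholds. It bounds the tails of $\cH_t$ and of $\cP_t$ separately, in two ranges for each, and it counts $t$-cores by the circle method. We use one threshold and no contour integrals. Below the threshold, a single exponential moment of the \emph{difference} $\cH_t-\cP_t$ deals with every $t\ge2$. Above it, we count $t$-cores by inclusion--exclusion. Where that is too inaccurate, the elementary inequality
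$$
\binom t2\cdot\#\{t\text{-cores of size }N\}\le p(N+2t)
$$
shows that there are too few cores to matter. The three counts then lie between two sums, which we evaluate together.

Several ingredients are borrowed. From \cite{PS} we keep the plan of separating small and large $t$, and of discarding the $\mu$ with $\cP_t(\mu)\ge 2$ for a large $t$. An exponential moment of $\cH_t$ alone is used there, and our Propositions \ref{ratio} and \ref{cores} are variants of their Propositions 3 and 2, with different proofs. Combining inclusion--exclusion with the Hardy--Ramanujan formula goes back to the work of Erd\H{o}s and Lehner \cite{EL} on the largest part. Morotti \cite{Mo} used the core and quotient to give an elementary bound for the number of $t$-cores, in her case from below. No result from these papers is assumed in what follows.

\section{Preliminaries on partitions}

\noindent We may suppose that $N$ is large, since Theorem \ref{thm} is trivial for bounded $N$. All implied constants are absolute. We fix the notation
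$$
x=\frac{\sqrt{6N}}{\pi},\qquad q=e^{-1/x},\qquad L=\log x,\qquad T=x\log\frac{x}{300},
$$
so that $q^T=300/x$. The functions $tq^t$ and $t^2q^t$ decrease for $t\ge 2x$, and hence
\begin{equation}\label{sizes}
q^t\ll \frac1x,\qquad tq^t\ll L,\qquad t^2q^t\ll xL^2\qquad\text{for } t\ge T.
\end{equation}
Summing geometric series, we also have
\begin{equation}\label{sums}
\sum_{t>T}q^t\ll1,\qquad \sum_{t>T}q^{2t}\ll \frac1x,\qquad \sum_{t>T}tq^t\ll xL.
\end{equation}

We quote two classical results. The first is the formula of Hardy and Ramanujan \cite{HR}: for $n\ge1$,
\begin{equation}\label{HR}
p(n)=\frac{\exp(\pi\sqrt{2n/3})}{4\sqrt3\,n}\big(1+O(n^{-\frac12})\big).
\end{equation}
As usual, $p(0)=1$ and $p(n)=0$ for $n<0$.

\begin{proposition}\label{ratio}
For every integer $m$, positive or not, $p(N-m)\ll q^mp(N)$. If $m\ge x$, then
$$
p(N-m)=q^mp(N)\big(1+O(mx^{-\frac32})\big).
$$
\end{proposition}

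\begin{proof}
Put $n=N-m$. For $n\ge1$, completing the square in \eqref{HR} gives
$$
\frac{p(N-m)}{q^mp(N)}=\frac Nn\exp\Big(-\frac{(\sqrt n-\sqrt N)^2}{x}\Big)\big(1+O(n^{-\frac12}+N^{-\frac12})\big).
$$
The right side is plainly bounded for $n\ge N/2$. It is also bounded for $n<N/2$, where the exponential is at most $e^{-\sqrt N/10}$. The case $n=0$ follows from the case $n=1$, and the case $n<0$ is trivial. This proves the first claim.

For $x\le m\le x^{\frac32}$, the right side is $1+O(m/N+m^2/x^3+1/x)$, which is $1+O(mx^{-\frac32})$. For larger $m$, the second claim follows from the first.
\end{proof}

The second result is the decomposition into core and quotient \cite[Section 2.7]{JK}. For each $t\ge 1$, partitions $\lambda$ are in bijection with tuples $(\kappa;\nu_1,\dots,\nu_t)$, where $\kappa$ is a $t$-core and the $\nu_i$ are arbitrary partitions, in such a way that
\begin{equation}\label{bij}
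\cH_t(\lambda)=|\nu_1|+\dots+|\nu_t|\qquad\text{and}\qquad |\lambda|=|\kappa|+t\,\cH_t(\lambda).
\end{equation}
Let $c_t(n)$ be the number of $t$-cores of size $n$, and let $\cF(z)=\prod_{n\ge1}(1-z^n)^{-1}$ be the generating function of $p(n)$. By \eqref{bij}, the sum of $z^{|\lambda|}w^{\cH_t(\lambda)}$ over all partitions equals $\cF(wz^t)^t\sum_n c_t(n)z^n$. Setting $w=1$ determines the last sum, and so
\begin{equation}\label{gfH}
\sum_{n\ge0}c_t(n)z^n=\frac{\cF(z)}{\cF(z^t)^t},\qquad
\sum_\lambda z^{|\lambda|}w^{\cH_t(\lambda)}=\cF(z)\Big(\frac{\cF(wz^t)}{\cF(z^t)}\Big)^t.
\end{equation}
The second identity is a form of \cite[Theorem 1.3]{Han}. Giving each part $kt$ the weight $w^k$ in the product for $\cF$, we find similarly that
\begin{equation}\label{gfP}
\sum_\mu z^{|\mu|}w^{\cP_t(\mu)}=\cF(z)\,\frac{\cF(wz^t)}{\cF(z^t)}.
\end{equation}
These series converge when $0<z<1$ and $0<wz^t<1$.

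\section{Comparison of hook lengths and parts}

\noindent The ratio that occurs once in \eqref{gfP} occurs $t$ times in \eqref{gfH}. In this section we use that observation to show that $\cP_t(\mu)$ seldom exceeds $\cH_t(\lambda)$ when $2\le t\le T$.

For $v>0$, set
$$
f(v)=\log\cF(e^{-v})=\sum_{k\ge1}\frac1{k(e^{kv}-1)}.
$$
As $y/(e^y-1)$ decreases from $1$ on $(0,\infty)$, we see term by term that
\begin{equation}\label{mono}
vf(v)\ \text{ is decreasing, and }\ vf(v)\le \frac{\pi^2}6.
\end{equation}
Since $1+1/(e^y-1)=1/(1-e^{-y})\ge 1/y$, we also have, for $v\ge 1/x$,
\begin{equation}\label{lower}
\frac{\pi^2}{6v}-f(v)=\sum_{k\ge1}\frac1k\Big(\frac1{kv}-\frac1{e^{kv}-1}\Big)\le\sum_{k\ge1}\frac1k\min\Big(1,\frac xk\Big)=L+O(1).
\end{equation}

\begin{proposition}\label{small}
For each integer $2\le t\le T$, there are $\ll N^{-2}p(N)^2$ pairs $(\lambda,\mu)$ of partitions of $N$ with $\cP_t(\mu)>\cH_t(\lambda)$.
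\end{proposition}

\begin{proof}
Give a pair of partitions of arbitrary sizes the weight
$$
q^{|\lambda|+|\mu|-2N}\,q^{t(\cH_t(\lambda)-\cP_t(\mu))/4}.
$$
Every pair that we wish to count has weight at least $1$. Put $v=t/x$. By \eqref{gfH} with $w=q^{t/4}$ and \eqref{gfP} with $w=q^{-t/4}$, the total weight of all pairs is
\begin{equation}\label{total}
\big(q^{-N}\cF(q)\big)^2\exp\Big(tf\big(\tfrac54v\big)+f\big(\tfrac34v\big)-(t+1)f(v)\Big).
\end{equation}
From \eqref{mono} and \eqref{HR},
$$
q^{-N}\cF(q)\le\exp\Big(\frac Nx+\frac{\pi^2x}6\Big)=\exp\big(\pi\sqrt{2N/3}\big)\ll Np(N).
$$
From \eqref{mono} and \eqref{lower},
$$
f\big(\tfrac54v\big)\le\frac45f(v)\qquad\text{and}\qquad f\big(\tfrac34v\big)\le\frac43\cdot\frac{\pi^2}{6v}\le\frac43f(v)+2L.
$$
As $t\ge2$, the exponent in \eqref{total} is therefore at most
$$
\Big(\frac13-\frac t5\Big)f(v)+2L\le-\frac{tf(v)}{30}+2L.
$$
Using \eqref{mono} once more, $tf(t/x)\ge Tf(T/x)\ge Tq^T=300L+O(1)$. Thus \eqref{total} is $\ll N^2p(N)^2e^{-8L}\ll N^{-2}p(N)^2$.
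\end{proof}

\section{Counting $t$-cores}

\noindent For $t>T$ we need the proportion of partitions of $N$ that are $t$-cores. An error of size $L^{-2}$ is acceptable, and this allows a very short argument.

\begin{proposition}\label{cores}
For every integer $t>T$,
$$
c_t(N)=p(N)\big(\exp(-tq^t)+O(L^{-2})\big).
$$
\end{proposition}

\begin{proof}
Write $u=q^t$, and suppose first that $tu>L/4$. In \eqref{bij}, let $\kappa$ be any $t$-core of size $N$, let two of the $\nu_i$ be a single box, and let the others be empty. This produces $\binom t2c_t(N)$ distinct partitions of $N+2t$. By Proposition \ref{ratio},
$$
\binom t2c_t(N)\le p(N+2t)\ll u^{-2}p(N).
$$
Hence $c_t(N)/p(N)\ll(tu)^{-2}\ll L^{-2}$. Since $e^{-tu}\le x^{-\frac14}\ll L^{-2}$ as well, the claim holds in this case.

Now suppose that $tu\le L/4$, and expand $\cF(z)^{-t}=\prod_n(1-z^n)^t=\sum_kb_kz^k$. The first identity in \eqref{gfH} and Proposition \ref{ratio} give
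$$
\frac{c_t(N)}{p(N)}=\sum_{k\ge0}b_k\frac{p(N-kt)}{p(N)}=\cF(u)^{-t}+O\Big(tx^{-\frac32}\sum_{k\ge1}k|b_k|u^k\Big).
$$
By \eqref{sizes}, we have $t\log\cF(u)=tu+O(tu^2)=tu+O(L/x)$, so the main term is $e^{-tu}+O(L/x)$. Comparing the two products factor by factor shows that $|b_k|$ is at most the coefficient of $z^k$ in $\cF(z)^t$. Therefore
$$
\sum_{k\ge1}k|b_k|u^k\le tu\,\cF'(u)\cF(u)^{t-1}\ll tu\,e^{tu}\le tu\,x^{\frac14}.
$$
By \eqref{sizes} again, the error term is $\ll t^2u\,x^{-\frac54}\ll L^2x^{-\frac14}\ll L^{-2}$.
\end{proof}

\section{Proof of the main theorem}

\noindent Let $(\lambda,\mu)$ be a pair of type III. Since $\cP_1(\mu)=\cH_1(\lambda)=N$, at least one of the following holds:
\begin{enumerate}[(i)]
\item $\cP_t(\mu)>\cH_t(\lambda)$ for some $2\le t\le T$;
\item $\cP_t(\mu)\ge2$ for some $t>T$;
\item for some $t>T$, the partition $\mu$ has a part $t$ and $\lambda$ is a $t$-core.
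\end{enumerate}
Indeed, if (i) and (ii) fail, then some $t>T$ has $\cP_t(\mu)=1$ and $\cH_t(\lambda)=0$, which gives (iii).

By Proposition \ref{small}, there are $\ll N^{-1}p(N)^2$ pairs satisfying (i). If $\cP_t(\mu)\ge2$, then $\mu$ has two parts equal to $t$, or a part $kt$ with $k\ge2$. Deleting these parts and using Proposition \ref{ratio} and \eqref{sums}, we bound the number of $\mu$ in (ii) by
$$
\sum_{t>T}\Big(p(N-2t)+\sum_{k\ge2}p(N-kt)\Big)\ll p(N)\sum_{t>T}q^{2t}\ll N^{-\frac12}p(N).
$$
So (i) and (ii) together account for $\ll N^{-\frac12}p(N)^2$ pairs. Every pair satisfying (iii) has type II, and the bound for $Z_{III}(N)-Z_{II}(N)$ follows.

We turn to the asymptotic. Exactly $p(N-t)$ partitions of $N$ have a part $t$. Let $m_t$ be the number of them whose largest part is $t$. Then
\begin{equation}\label{sandwich}
\sum_{t>T}m_t\,c_t(N)\le Z_I(N)\le Z_{III}(N)\le\sum_{t>T}p(N-t)\,c_t(N)+O\big(N^{-\frac12}p(N)^2\big).
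\end{equation}
A partition counted by $p(N-t)$ but not by $m_t$ has a further part $s>t$, so
$$
0\le p(N-t)-m_t\le\sum_{s>t}p(N-t-s)\ll xq^{2t}p(N).
$$
Hence, for $t>T$, both $m_t$ and $p(N-t)$ equal $q^tp(N)(1+O(xq^t+tx^{-\frac32}))$. Insert this and Proposition \ref{cores} into \eqref{sandwich}, and use \eqref{sizes} and \eqref{sums} to collect the errors. We find that each of the two sums equals $p(N)^2$ times
\begin{equation}\label{main}
\sum_{t>T}q^t\exp(-tq^t)\big(1+O(xq^t)\big)+O(L^{-2}).
\end{equation}

When $t\ge T$ moves through an interval of length $1$, the quantity $q^t$ changes by a factor $1+O(1/x)$, and $tq^t$ changes by $O(L/x)$. We may therefore replace the sum in \eqref{main} by an integral over $t>T$, at a cost of $O(L/x)$. Substitute $y=xq^t$, so that $dy=-q^t\,dt$ and $tq^t=y(L-\log y)$. Then \eqref{main} becomes
$$
\int_0^{300}y^ye^{-Ly}\big(1+O(y)\big)\,dy+O(L^{-2}).
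$$
On this interval $y^y=1+y\log y+O(y)$. Putting $s=Ly$ and completing the range of integration, we obtain
$$
\frac1L\int_0^\infty\Big(1+\frac sL\log\frac sL+O\Big(\frac sL\Big)\Big)e^{-s}\,ds+O(L^{-2})=\frac1L-\frac{\log L}{L^2}+O(L^{-2}).
$$
Since $L=\frac12\log N+O(1)$, this is the proportion stated in Theorem \ref{thm}. By \eqref{sandwich} it holds for $Z_I(N)$, $Z_{II}(N)$ and $Z_{III}(N)$ alike. \qed

\end{document}
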